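\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Absence of T-duality for any number of boundary-non-critical anyons and Calogero particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been conjectured that trapped anyons and Calogero particles retain a T-type duality when their contact boundary conditions break scale invariance. It is shown here that they do not, for any particle number $N\ge2$, any statistics parameter $0<\nu<1$ and any such boundary condition. The partition function of a boundary-non-critical system determines its statistics and its boundary condition, even when one may rescale the temperature and shift the energy. A Kramers--Wannier inversion of the temperature is also excluded, as is any trap-independent map of couplings and temperatures. The main ingredient is an expansion of the $N$-body partition function that is uniform along the whole flow between the two scale-invariant boundary conditions, with a remainder of three-body order up to logarithms.
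\end{abstract}

\section{Introduction}

Anyons \cite{LM} and Calogero particles \cite{Cal} admit a one-parameter family of boundary conditions at the points where two particles meet \cite{MT}. Two members of the family are scale invariant, or ``critical''. All the others introduce a length. Amelino-Camelia \cite{AC} compared these systems with open strings whose boundary conditions break conformal invariance. On the evidence of the trapped two-body partition function, he proposed that different boundary conditions are related by a duality of T or Kramers--Wannier type, acting on the coupling and the temperature.

The two-body problem is by now well understood. Its self-adjoint realizations are described by quadratic forms in Ref.~\cite{CO}, and its second virial coefficient was computed in Refs.~\cite{ASWZ,soft}. Its levels are not equally spaced away from criticality \cite{BGG}, and its heat trace contains powers of the temperature that depend on the statistics \cite{FP}. The known exact equivalences of Refs.~\cite{CS,BGG2} give different descriptions of one and the same operator on the ordered configuration space. For more particles, Ref.~\cite{BGG} treats a boundary condition at the collision of all $N$ particles, Ref.~\cite{FTF} treats separable conditions for $N=3$, and Refs.~\cite{Nis,Li} analyze resonant anyons by renormalization-group and few-body methods. With a length in the \emph{pair} condition the $N$-body problem does not separate, and I know of no earlier answer to the duality question for it.

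Here I answer that question for every $N$ and for both kinds of statistics. Theorem~\ref{thm:exp} gives the $N$-body partition function through two-body order, uniformly in the boundary condition. Its form is the one that a formal cluster expansion suggests. The work lies in proving that multiple collisions, where the wave functions are singular, contribute only at higher order. Theorem~\ref{thm:dual} then shows that a boundary-non-critical system has no dual among these systems other than itself.

Section~2 collects two-body formulas, which are essentially known. Section~3 defines the $N$-body Hamiltonians and proves the estimates that I need. The two theorems are in Secs.~4 and~5.

\section{Boundary-non-critical quantum mechanics of two particles}

Throughout, $d=1$ refers to Calogero particles and $d=2$ to anyons, and $0<\nu<1$. The trap frequency is $\omega$, the inverse temperature is $t$, and $\eps=\omega t$. One particle has Hamiltonian $-\Delta+\omega^2|x|^2$ and partition function $Z_1=(2\sinh\eps)^{-d}$.

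With $r=|x_1-x_2|/\sqrt2$, the relative motion of two Calogero particles and the s-wave motion of two anyons are both governed by
\begin{equation}
h=-\frac1r\,\partial_r\, r\,\partial_r+\frac{\nu^2}{r^2}+\omega^2r^2 .
\end{equation}
Write the wave function as $r^{-\nu}f$, with $f=f_0+f_1r^{2\nu}+\dots$ at small $r$. The self-adjoint realizations $h_\lambda$ are given by
\begin{equation}\label{bc}
2\nu f_1=\lambda f_0,\qquad \lambda\in\R\cup\{\infty\}.
\end{equation}
In the notation of Ref.~\cite{AC}, $\lambda=2\nu/(w\rho^{2\nu})$. Only $w\ge0$ is considered there, whereas I allow both signs. The critical values are $\lambda=0$ and $\lambda=\infty$. For finite $\lambda$ the quadratic form is
$\int_0^\infty(|f'|^2+\omega^2r^2|f|^2)r^{1-2\nu}dr+\lambda|f(0)|^2$.

The decaying solution at energy $E$ is $f=e^{-\omega r^2/2}U(a,1-\nu,\omega r^2)$, where $U$ is Tricomi's function. Its ratio $2\nu f_1/f_0$ equals
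\begin{equation}\label{weyl}
W_\nu(E)=-2\omega^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\,\frac{\Gamma(a+\nu)}{\Gamma(a)},
\qquad a=\frac{1-\nu}{2}-\frac{E}{4\omega},
\end{equation}
and the levels solve $W_\nu(E)=\lambda$. They are $2\omega(2n+1-\nu)$ for $\lambda=0$ and $2\omega(2n+1+\nu)$ for $\lambda=\infty$. Since $W_\nu(E+4\omega)=W_\nu(E)(a-1)/(a-1+\nu)$, for other $\lambda$ no two levels differ by $4\omega$. The level-independent shift $\Delta$ on which the argument of Ref.~\cite{AC} rests therefore exists only at criticality (compare Ref.~\cite{BGG}).

By dilation, every partition function below depends on $\lambda,\omega,t$ only through $\lambda t^\nu$ and $\eps$. Put
\[
c_\nu=2^{1-2\nu}\frac{\Gamma(1-\nu)}{\Gamma(\nu)},\qquad \gamma=\frac{\lambda}{c_\nu},\qquad
\cM_\nu(z)=\sum_{k\ge0}\frac{z^k}{\Gamma(1+k\nu)},
\]
with $\cM_\nu(-\infty)=0$. Then, uniformly for $\lambda t^\nu\in[-K,\infty]$ with $K$ fixed,
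\begin{equation}\label{Xi}
\Xi:=\Tr\big(e^{-th_\lambda}-e^{-th_\infty}\big)=\nu\,\cM_\nu(-\gamma t^\nu)+O(\eps^2).
\end{equation}
To see this, set $t=1$. Krein's rank-one resolvent formula gives
\[
\Xi=\frac1{2\pi i}\int e^p\,\partial_p\log\big[\lambda-W_\nu(-p)\big]\,dp .
\]
The contour consists of the arc $|p|=p_0$, $|\arg p|\le3\pi/4$, and the two rays leaving its ends. In a slightly larger sector, Stirling's formula gives $-W_\nu(-p)=c_\nu p^\nu(1+O(\eps^2|p|^{-2}))$. There one also has $|\lambda+c_\nu p^\nu|\ge c|p|^\nu$ once $|p|$ is large in terms of $K$. By Cauchy's estimate, replacing $-W_\nu(-p)$ by $c_\nu p^\nu$ costs $O(\eps^2)$. What remains is Hankel's integral for $\nu\cM_\nu(-\gamma)$.

The other anyon partial waves have levels $2\omega(2n+1+|m-\nu|)$, with $m\neq0$ even, and do not feel $\lambda$. At $\lambda=\infty$ the relative partition function $Z_{\rm rel}=Z_2/Z_1$ is thus $e^{-2\nu\eps}/(2\sinh2\eps)$ for $d=1$, and $\cosh[2(1-\nu)\eps]/(2\sinh^22\eps)$ for $d=2$. Adding $\Xi$ and expanding gives
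\begin{equation}\label{two}
Z_{\rm rel}-\tfrac12Z_1=b_d+O(\eps^d),
\end{equation}
where
\begin{equation}\label{b}
b_1=-\frac\nu2+\nu\cM_\nu(-\gamma t^\nu),\qquad
b_2=\frac{(1-\nu)^2}{4}-\frac18+\nu\cM_\nu(-\gamma t^\nu).
\end{equation}

\section{Boundary-non-critical quantum mechanics of $N$ particles}

For $x\in\R^{dN}$ let $r_{ij}=|x_i-x_j|/\sqrt2$ and
\[
\mu=\prod_{i<j}r_{ij}^{\,2-d-2\nu}.
\]
The Hilbert space consists of the symmetric functions in $L^2(\mu\,dx)$. For $d=1$ let $D=\nabla$. For $d=2$ write the positions as complex numbers $z_j$ and let $D=(2\,\partial/\partial\bar z_j)_{j}$, as in the Aharonov--Casher factorization \cite{AhC,Li}. Define
\begin{equation}
\cE[f]=\int|Df|^2\mu\,dx,\qquad
V[f]=|S^{d-1}|\sum_{i<j}\int_{x_i=x_j}|f|^2\,\frac{\mu}{r_{ij}^{2-d-2\nu}},
\end{equation}
where $|S^0|=2$, $|S^1|=2\pi$, and the last integral uses Euclidean surface measure. The Hamiltonian $H$ is defined by closing the form
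\begin{equation}\label{form}
q[f]=\cE[f]+\lambda V[f]+\omega^2\big\||x|f\big\|^2 .
\end{equation}
Its core consists of the smooth, symmetric, compactly supported functions that vanish near all \emph{triple} collisions. Thus no three-body boundary interaction is added. For $\lambda=\infty$ the core functions vanish near all collisions and the term $\lambda V$ is dropped. This gives the usual Friedrichs Hamiltonian. I write $Z_N=\Tr e^{-tH}$.

For $d=1$ the physical wave function is $\mu^{1/2}f$. Since
\begin{equation}\label{calid}
\Delta\mu^{1/2}=(\nu^2-\tfrac14)\sum_{i<j}r_{ij}^{-2}\,\mu^{1/2},
\end{equation}
$H$ acts on it as the Calogero operator. For $d=2$ the physical wave function is the multivalued function $\prod_{i<j}((z_i-z_j)/\sqrt2)^{-\nu}f$, on which $H$ acts as $-\Delta+\omega^2|x|^2$. In both cases the natural boundary condition of \eqref{form} is \eqref{bc} in the s-wave of each pair.

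For a set $S$ of particles, let $R_S$ be the distance from $x$ to the subspace on which they all coincide. Put $\rho_k=\min(1,\min_{|S|=k}R_S)$ and $\rho_{N+1}=1$.

\begin{lemma}\label{hardy}
Let $0<s<2$ if $k\ge3$, and $0<s<2-2\nu$ if $k=2$. For every core function $f$ and every $\eta>0$,
\begin{equation}\label{H1}
\int\rho_k^{-s}|f|^2\mu\,dx\le C_s\big(\cE[f]+\|f\|^2\big),\qquad
V[f]\le\eta\,\cE[f]+C_\eta\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $S$ with $|S|=k$. Write $x=y+\xi$, where $y$ replaces each $x_i$, $i\in S$, by their mean $\bar x_S$. Then $|\xi|=R_S$. Let $\mu_S(\xi)$ be the product of the factors of $\mu$ internal to $S$. I first show that
\begin{equation}\label{fibre}
\int|\xi|^{-s}|\varphi|^2\mu_S\,d\xi\le C\int|D\varphi|^2\mu_S\,d\xi
\end{equation}
for smooth $\varphi(\xi)$ supported in $|\xi|<1$, assumed to vanish near $\xi=0$ if $k\ge3$.

By homogeneity, $\mu_S\,d\xi$ is $r^{n-1}dr$ times an angular measure, for some real $n$. For $d=2$ this measure is invariant under $\xi\to e^{i\theta}\xi$, and $|D\varphi|\ge|(\partial_r+ir^{-1}\partial_\theta)\varphi|$. Expand $\varphi$ in Fourier modes $\varphi_me^{im\theta}$ on each complex line through the origin. For $d=1$, work on each ray and take $m=0$. Put $v=r^{(n-2)/2}\varphi_m$ and $\sigma=m+(n-2)/2$. If $v(0)=0$, then
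\[
\int_0^1\Big|\varphi_m'-\frac mr\varphi_m\Big|^2r^{n-1}dr
=\int_0^1\Big(|v'|^2+\frac{\sigma^2}{r^2}|v|^2\Big)r\,dr\ge\int_0^1|v'|^2r\,dr .
\]
Since $|v(r)|^2\le\log(1/r)\int_0^1|v'|^2r\,dr$, the last integral is at least
\[
(2-s)^2\int_0^1r^{1-s}|v|^2dr=(2-s)^2\int_0^1r^{-s}|\varphi_m|^2r^{n-1}dr .
\]
This covers $k\ge3$. It also covers $k=2$, $m\ne0$, where $n=2-2\nu$ and $v=O(r^{|m|-\nu})$. For $k=2$, $m=0$, the Schwarz inequality gives
\begin{equation}\label{sup}
\sup_r|\varphi_0(r)|^2\le\frac1{2\nu}\int_0^1|\varphi_0'|^2r^{1-2\nu}dr ,
\end{equation}
and $r^{1-2\nu-s}$ is integrable. This proves \eqref{fibre}.

Now let $\delta(y)=\min(1,\min_{j\notin S}|x_j-\bar x_S|)$. On $|\xi|<\delta/2$, the weight $\mu$ is comparable to $\mu_S(\xi)$ times a function of $y$. Also $\rho_{k+1}\le|\xi|+\delta$ everywhere, as one sees by adding to $S$ its nearest outside particle. Apply \eqref{fibre}, rescaled, to $f$ times a cutoff that equals $1$ on $|\xi|<\delta/4$ and is supported in $|\xi|<\delta/2$. Integrating over $y$ gives
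\[
\int_{|\xi|<\delta/4}R_S^{-s}|f|^2\mu\le C\cE[f]+C\int\rho_{k+1}^{-s}|f|^2\mu .
\]
On the complementary region $R_S\ge\rho_{k+1}/5$. Summing over $S$ and inducting downward from $k=N$ proves the first inequality.

For the second, take $k=2$ and cut off at the scale $\min(\delta,\eta)$, with $\eta<1$. Using \eqref{sup} at $r=0$ gives
\[
V[f]\le C\eta^{2\nu}\cE[f]+C\int\big(\eta^{2\nu-2}+\rho_3^{2\nu-2}\big)|f|^2\mu .
\]
Finally $\rho_3^{2\nu-2}\le\eta^{2\nu-2}+\eta^\nu\rho_3^{\nu-2}$. The first inequality, with $k=3$ and $s=2-\nu$, completes the proof after renaming $\eta$.
\end{proof}

The form $\cE$ is closable, because $\mu$ is smooth and positive outside a closed null set. By Lemma~\ref{hardy}, $q$ is then closable and bounded below, with a domain independent of finite $\lambda$.

Until the end of Sec.~4 I set $t=1$, so that $\omega=\eps$. I take $\eps\le1$ and $\lambda\in[-K,\infty]$. Constants may depend on $d,N,\nu,K$, but not on $\lambda$ or $\eps$. In particular,
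\begin{equation}\label{lower}
q[f]\ge\tfrac12\cE[f]+\eps^2\big\||x|f\big\|^2-C\|f\|^2 .
\end{equation}
For a symmetric open set $\Omega$, let $H^\Omega$ be the operator obtained from the core functions supported in $\Omega$.

\begin{lemma}\label{count}
For $E\ge1$, the number of eigenvalues of $H^\Omega$ below $E$ is at most $C\min(|\Omega|,\eps^{-dN})\,E^{2dN/(1-\nu)}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff that equals $0$ for $\rho_2<\delta$ and $1$ for $\rho_2>2\delta$, with $|\nabla\chi|\le C/\delta$. Put $\phi=\chi\mu^{1/2}f\in H^1_0(\Omega)$. In the unweighted $L^2$ norm, $\|\nabla\phi\|=\|D\phi\|$. Since $|\nabla\log\mu|\le C/\delta$ on the support of $\chi$,
\[
\|\nabla\phi\|^2\le C\big(\cE[f]+\delta^{-2}\|f\|^2\big).
\]
Let $f$ lie in the spectral subspace below $E$, and take $s=1-\nu$. Lemma~\ref{hardy} and \eqref{lower} give $\|(1-\chi)f\|^2\le C\delta^sE\|f\|^2$. For $\delta=cE^{-1/s}$ with $c$ small, it follows that $\|\phi\|\ge\|f\|/2$ and
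\[
\|\nabla\phi\|^2+\eps^2\big\||x|\phi\big\|^2\le CE^{2/s}\|\phi\|^2 .
\]
By the min--max principle, the required number is at most the number of eigenvalues below $CE^{2/s}$ of the oscillator on $\R^{dN}$. The same holds with the Dirichlet Laplacian on $\Omega$ in place of the oscillator. The latter has at most $C|\Omega|\Lambda^{dN/2}$ eigenvalues below $\Lambda$ \cite{LY}, and the former has at most $C(\Lambda/\eps)^{dN}$.
\end{proof}

Thus $H$ has discrete spectrum and $Z_N$ is finite. By dilation this holds for all $\omega,t>0$.

I also need two comparison Hamiltonians. In $H^{ij}$ only the pair $i,j$ carries a weight and a contact term, and functions are symmetric only in that pair. In $H^0$ there is no weight, contact term or symmetry. Their partition functions are $Z_2Z_1^{N-2}$ and $Z_1^N$. Lemmas~\ref{hardy} and~\ref{count} hold for them with the same proofs, keeping only the collisions that are present.

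For any of these Hamiltonians, with permutation group $G$, define a positive measure on $\R^{dN}$ by
\[
\kappa(A)=\Tr\big(\phi_Ae^{-H}\big),\qquad \phi_A=\sum_{g\in G}1_{gA}.
\]
Its total mass is $|G|\Tr e^{-H}$. Put $\ell=\log(1/\eps)$, and call a quantity \emph{negligible} if it is $O(\eps^p)$ for every $p$ as $\eps\to0$. The next lemma uses the wave-equation method of Ref.~\cite{CGT}.

\begin{lemma}\label{local}
If a $G$-invariant open set $\Omega$ contains the $\ell$-neighborhood of $A$, then $\kappa(A)-\Tr(\phi_Ae^{-H^\Omega})$ is negligible, uniformly in $A$ and $\Omega$.
\end{lemma}

\begin{proof}
Add a constant so that $H\ge1$. Let $\varphi$ be real, smooth and $G$-invariant, with $\varphi$ and $\nabla\varphi$ bounded. Since $|D\varphi|=|\nabla\varphi|$,
\[
\operatorname{Re}q(e^\varphi f,e^{-\varphi}f)=q[f]-\big\||\nabla\varphi|f\big\|^2 .
\]
Differentiating $\|e^\varphi e^{-\tau H}f\|^2$ in $\tau$ gives $\|e^\varphi e^{-\tau H}e^{-\varphi}\|\le e^{\tau\|\nabla\varphi\|_\infty^2}$. Optimizing $\varphi$ gives the Davies--Gaffney bound $\|1_Be^{-\tau H}1_{B'}\|\le e^{-\operatorname{dist}(B,B')^2/4\tau}$ on $\R^{dN}/G$. For a non-negative self-adjoint operator on a metric measure space, this bound is equivalent to propagation of $\cos(u\sqrt H)$ at speed at most one \cite[Theorem 3.4]{CoS}.

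Take a core function supported within $\ell/4$ of $GA$. For $|u|\le\ell/2$ its wave stays at positive distance from the complement of $\Omega$. The wave therefore lies in the form domain of $H^\Omega$ and solves the wave equation for $H^\Omega$. By uniqueness and density,
\[
\cos(u\sqrt H)\,\phi_A=\cos(u\sqrt{H^\Omega})\,\phi_A\qquad(|u|\le\ell/2).
\]
Now split $e^{-H}=(4\pi)^{-1/2}\int e^{-u^2/4}\cos(u\sqrt H)\,du$ with a smooth even cutoff that equals $1$ on $|u|\le\ell/4$ and $0$ on $|u|\ge\ell/2$. The inner parts for $H$ and $H^\Omega$ agree on the range of $\phi_A$. Integration by parts shows that the outer part is a function of $H$ bounded by $C_pe^{-c\ell^2}H^{-p}$, for every $p$. For large $p$, Lemma~\ref{count} bounds its trace norm by $Ce^{-c\ell^2}\eps^{-dN}$, which is negligible. The same holds for $H^\Omega$.
\end{proof}

\section{The $N$-body partition function}

\begin{theorem}\label{thm:exp}
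Fix $d\in\{1,2\}$, $N\ge2$, $0<\nu<1$ and $K\ge0$. As $\eps=\omega t\to0$, uniformly for $\lambda t^\nu\in[-K,\infty]$,
\begin{equation}\label{main}
N!\,(2\sinh\eps)^{dN}Z_N=1+N(N-1)(2\eps)^d\,b_d+O\big(\eps^{2d}|\log\eps|^{2dN}\big),
\end{equation}
with $b_d$ given by \eqref{b}.
\end{theorem}

\begin{proof}
Let $\kappa,\kappa^{ij},\kappa^0$ be the measures of $H,H^{ij},H^0$. I compare them with reference measures $\kappa_*,\kappa_*^{ij}$. For anyons, both reference measures are $\kappa^0$. For Calogero particles, they are $\kappa$ and $\kappa^{ij}$ at $\lambda=\infty$, which takes care of the long-range potential. Put
\[
\Theta=\kappa-\kappa_*-\sum_{i<j}\big(\kappa^{ij}-\kappa^{ij}_*\big).
\]
The main step is the estimate
\begin{equation}\label{Theta}
\Theta(\R^{dN})=O\big(\ell^{2dN}\eps^{-d(N-2)}\big).
\end{equation}

Let $L=\ell/\eps$. On $\Omega=\{|x|>L-\ell\}$, \eqref{lower} gives $H^\Omega\ge\ell^2/4-C$. Hence $\Tr e^{-H^\Omega}\le Ce^{-\ell^2/8}\Tr e^{-H^\Omega/2}$, which is negligible by Lemma~\ref{count}. By Lemma~\ref{local}, each of the measures gives negligible mass to $\{|x|>L\}$.

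Cover the ball $|x|\le L$ by $O(L^{dN})$ disjoint unit cubes. Negligible errors can be summed over them. For a cube $Q$ with center $x^0$, let $B_j\subset\R^d$ be the open ball of radius $2\ell$ about $x_j^0$, and put $P=\prod_jB_j$. I apply Lemma~\ref{local} with $\Omega=GP$. By Lemma~\ref{count}, $\Tr e^{-H^\Omega}\le C\ell^{dN}$, so each measure gives $Q$ a mass $O(\ell^{dN})$. Call a pair $a,b$ \emph{close} if $|x_a^0-x_b^0|\le8\ell$. There are three cases.

\emph{At least two close pairs.} There are $O(\ell^{2d}L^{d(N-2)})$ such cubes. Their total contribution obeys \eqref{Theta}.

\emph{No close pair.} The images of $P$ under $G$ are disjoint and meet no collision. Each local operator is therefore an operator on $P$. For $d=1$ it does not depend on $\lambda$. For $d=2$ every factor $(z_a-z_b)^{-\nu}$ has a holomorphic branch on $P$. Multiplication by these factors turns each local operator into that of $H^0$. In both cases $\Theta(Q)$ is negligible.

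\emph{Exactly one close pair, say $1,2$.} For every other pair, $(\kappa^{ab}-\kappa_*^{ab})(Q)$ is negligible by the preceding argument. Symmetric functions on $S_NP$ are determined by their restrictions to $P'=P\cup(12)P$. The local operators of $H$ and $H^{12}$ thus both act on $(12)$-symmetric functions on $P'$, and in both $\phi_Q$ becomes $1_Q+1_{(12)Q}$.

For $d=2$, let
\[
\Phi=\prod_{a<b,\ (a,b)\ne(1,2)}\big((z_a-z_b)/\sqrt2\big)^{-\nu}.
\]
For $b\ge3$, the components of $(B_1\cup B_2)\times B_b$ are simply connected, and $z-z_b$ does not vanish on them. Using the same branch of $(z-z_b)^{-\nu}$ for $z=z_1$ and $z=z_2$ makes $\Phi$ holomorphic and $(12)$-symmetric on $P'$. The map $f\mapsto\Phi f$ is then unitary, commutes with $D$, and preserves the contact term and the core. It identifies the two local operators, so $\Theta(Q)$ is negligible.

For $d=1$, use instead $\Phi=\prod r_{ab}^{1/2-\nu}$ over the same pairs. Integrate by parts and use \eqref{calid}. There is no boundary term, because $\Phi$ is smooth and even in $x_1-x_2$, so that $r_{12}^{1-2\nu}\partial_{r_{12}}\Phi\to0$. The local operator of $H$ becomes that of $H^{12}$ plus the potential
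\[
Y=(\nu^2-\tfrac14){\sum}'r_{ab}^{-2},\qquad \|Y\|_\infty\le C{\sum}'|x_a^0-x_b^0|^{-2},
\]
where the primed sums omit the pair $1,2$. For a self-adjoint $T$ with $e^{-T}$ of trace class, Duhamel's formula and H\"older's inequality for Schatten norms give
\[
\|e^{-T-Y}-e^{-T}\|_1\le\|Y\|_\infty e^{\|Y\|_\infty}\Tr e^{-T}.
\]
Apply this both at $\lambda$ and at $\infty$. Up to a negligible term,
\[
|\Theta(Q)|\le C\ell^N{\sum}'|x_a^0-x_b^0|^{-2}.
\]
For each nonzero integer value of $x_a^0-x_b^0$ there are $O(\ell L^{N-2})$ cubes. The total is $O(\ell^{N+1}L^{N-2})$, which completes the proof of \eqref{Theta}.

For $d=2$, dividing \eqref{Theta} by $Z_1^N$ gives
\[
\frac{N!\,Z_N}{Z_1^N}=1+N(N-1)\frac{Z_{\rm rel}-Z_1/2}{Z_1}+O(\eps^4\ell^{4N}),
\]
and \eqref{main} follows from \eqref{two}. For $d=1$ it gives
\[
\frac{N!\,(Z_N-Z_N|_{\lambda=\infty})}{Z_1^N}=N(N-1)\frac{\Xi}{Z_1}+O(\eps^2\ell^{2N}).
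\]
The Friedrichs model is the one solved by Calogero \cite{Cal}. Its levels are $\omega[N+(\nu+\frac12)N(N-1)+2\sum_{k=1}^Nkn_k]$ with integers $n_k\ge0$. Therefore
\begin{equation}\label{calZ}
Z_N|_{\lambda=\infty}=e^{-\nu N(N-1)\eps}\prod_{k=1}^N\frac1{2\sinh k\eps}.
\end{equation}
Expanding this and using \eqref{Xi} gives \eqref{main}.
\end{proof}

\section{T-duality and boundary-non-critical quantum mechanics}

Equation \eqref{calZ} shows that the Calogero models with $\lambda=\infty$ all have the same spectrum up to a shift. This is a duality of the kind proposed in Ref.~\cite{AC}, and the question is whether any such relation survives away from criticality.

The question needs a precise form, since an equality of two partition functions at one point of parameter space can often be arranged by continuity alone. A partition function is holomorphic for $\operatorname{Re}t>0$. The automorphisms of this half-plane that preserve the positive axis are $t\to\alpha t$ and $t\to\alpha/t$. These give the first two notions of duality below. The third treats the trap as a regulator and lets the dual couplings depend arbitrarily on the temperature. In it the identification $\omega't'=\omega t$ is the one required by equality of the one-particle partition functions.

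\begin{theorem}\label{thm:dual}
Let $\cS=(N,\nu,\lambda,\omega)$ and $\cS'=(N',\nu',\lambda',\omega')$ be two systems of anyons, or two systems of Calogero particles, with $N,N'\ge2$. Let $Z,Z'$ be their partition functions. Assume $\lambda\ne0,\infty$, and let $\lambda'$ be arbitrary. Below, $C,\alpha>0$ and $c,c',p\in\R$ are constants.
\begin{enumerate}
\item[(a)] If $Z(t)=Ce^{-ct}Z'(\alpha t)$ on an interval of $t$, then $C=1$, $c=0$ and
\[
(N,\nu,\lambda,\omega)=(N',\nu',\alpha^{\nu}\lambda',\alpha\omega').
\]
The two systems differ only by a choice of units.
\item[(b)] No identity $Z(t)=Ct^pe^{-ct-c'/t}Z'(\alpha/t)$ holds on an interval of $t$.
\item[(c)] Fix $t,t'>0$. If $Z(t)=Ce^{-c\omega t}Z'(t')$ for all traps with $\omega't'=\omega t$, then $C=1$, $c=0$ and
\[
(N,\nu,\lambda t^\nu)=(N',\nu',\lambda't'^{\,\nu'}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By analyticity, the identities in (a) and (b) extend to all $t>0$. At fixed $\lambda$ and $\omega$, Theorem~\ref{thm:exp} gives, as $t\to0$,
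\begin{equation}\label{logZ}
\begin{split}
\log\big[N!(2\omega t)^{dN}Z\big]={}&a_dt^d+N(N-1)(2\omega)^d\,\nu\sum_{k\ge1}\frac{(-\gamma)^k\,t^{d+k\nu}}{\Gamma(1+k\nu)}\\
&+O\big(t^{2d}|\log t|^{2dN}\big).
\end{split}
\end{equation}
The sum is absent at both critical points, and
\begin{equation}\label{ad}
a_1=\pm\nu N(N-1)\omega,\qquad
a_2=\omega^2\Big[N(N-1)\big((1\pm\nu)^2-\tfrac12\big)-\frac N3\Big].
\end{equation}
The upper sign holds for finite $\lambda$ and the lower sign for $\lambda=\infty$.

(a) A dilation of $\cS'$ reduces the claim to $\alpha=1$. The leading term gives $N=N'$ and $C=(\omega'/\omega)^{dN}$. In \eqref{logZ} for $\cS$, the first non-integer power is $t^{d+\nu}$. Its coefficient is nonzero, and it dominates the remainder because $\nu<1\le d$. The factor $e^{-ct}$ cannot produce such a term. Hence $\cS'$ is also non-critical, and
\[
\nu'=\nu,\qquad\omega^d\gamma=\omega'^{\,d}\gamma' .
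\]
For $d=2$ the term $t^{2+2\nu}$ also dominates the remainder. It gives $\omega^2\gamma^2=\omega'^2\gamma'^2$, so $\gamma=\gamma'$ and $\omega=\omega'$.

For $d=1$ the ground state is simple. Indeed, replacing a real $f$ by $|f|$ preserves the form domain and does not increase $q$. If $f$ is a real ground state, $|f|$ is then a non-negative solution of an elliptic equation on the connected sector $x_1<\dots<x_N$, and so is strictly positive there. No two such ground states are orthogonal. Letting $t\to\infty$ now gives $C=1$, so again $\omega=\omega'$ and $\gamma=\gamma'$. In both dimensions $Z=Z'$, which forces $C=1$ and $c=0$.

(b) As $t\to0$, $Z'(\alpha/t)$ equals its ground-state term up to an exponentially small relative error. Comparison with the leading term of $Z$ fixes $c'$ and $p$. It follows that $\log(t^{dN}Z)={\rm const}-ct+O(t^k)$ for every $k$. This contradicts the presence of $t^{d+\nu}$ in \eqref{logZ}.

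(c) Put $\Lambda=\lambda t^\nu$ and $\Lambda'=\lambda't'^{\,\nu'}$. As $\eps\to0$, Theorem~\ref{thm:exp} gives $N=N'$ and $C=1$. Now let $\eps\to\infty$. By dilation, $Z=\Tr e^{-\eps H_y}$, where $H_y$ has unit trap frequency and contact coupling $y=\Lambda\eps^{-\nu}\to0$.

By Lemmas~\ref{hardy} and~\ref{count}, $H_y$ is a self-adjoint holomorphic family of type (B) with compact resolvent. Its eigenvalues therefore form analytic branches. The slopes at $y=0$ of the branches leaving a given level are the eigenvalues of $V\ge0$ on that eigenspace \cite[Ch.~VII, \S4]{Kato}. An eigenvector with $V[f]=0$ satisfies $V(f,\cdot)=0$, so it remains an eigenvector, with the same eigenvalue, for all $y$. Thus every branch of zero slope is constant. Some slope is positive, because $V\neq0$ and the eigenvectors span a form core.

Let $e_*$ be the lowest level of $H_0$ with a positive slope. Write $Z=F+R$, where $F$ is the finite sum of the exponentials $e^{-e\eps}$ coming from constant branches with $e\le e_*$. For some $\eta>0$, the branches from higher levels contribute $O(e^{-(e_*+\eta)\eps})$, by Lemma~\ref{count}. Hence
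\begin{equation}\label{R}
\log\big(e^{e_*\eps}R\big)=-v\Lambda\,\eps^{1-\nu}(1+o(1)).
\end{equation}
Here $v$ is the smallest positive slope at $e_*$ if $\Lambda>0$, and the largest if $\Lambda<0$. So $e^{e_*\eps}R$ tends to $0$ or to $\infty$, more slowly than any exponential.

No finite linear combination of real exponentials behaves in this way, even after adding an exponentially small error. Therefore $\cS'$ is not critical, and $e^{-c\eps}Z'=F'+R'$ has a decomposition of the same kind. For the same reason its threshold is the same $e_*$. The function $e^{e_*\eps}(R-R')=e^{e_*\eps}(F'-F)$ is a subexponential combination of non-decaying exponentials, hence a constant. Either $e^{e_*\eps}R$ and $e^{e_*\eps}R'$ both tend to $0$ and the constant vanishes, or both tend to $\infty$. In each case $R/R'\to1$, and \eqref{R} gives $\nu=\nu'$ and $v\Lambda=v'\Lambda'$. The numbers $e_*$ and $v$ depend only on $d,N,\nu$ and the sign of $\Lambda$. Hence $\Lambda=\Lambda'$ and $c=0$.
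\end{proof}

The same expansion covers critical systems when no shift or prefactor is allowed. The leading term of $Z$ fixes $N$ and $\omega$, and then \eqref{ad} fixes $\nu$ and the sign. Thus \emph{for either species the spectrum determines $(N,\nu,\lambda,\omega)$ without exception}. For anyons this remains true up to an unknown energy shift, since \eqref{logZ} has no term linear in $t$.

Exceptional states do not restore a duality between different statistics. Sen's mirror relation $\nu\to1-\nu$ for three critical anyons holds after removing explicit towers of levels \cite{Sen}. Finitely many oscillator-like towers contribute to $Z$ a function meromorphic at $t=0$. If $N=N'$ and the identity in (a) holds only up to such a function, the first non-integer power of $t$ still forces $\nu'=\nu$.

A duality does appear if one leaves the family \eqref{bc}. Equation \eqref{weyl} gives
\[
W_\nu(E)\,W_{1-\nu}(E-2\omega)=2\omega(1-\nu)-E .
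\]
For $0<\lambda<\infty$ and $E'=E-2\omega$, the condition $W_\nu(E)=\lambda$ is therefore equivalent to
\[
W_{1-\nu}(E')=-(E'+2\nu\omega)/\lambda .
\]
This is the eigenvalue condition of the form
\[
\int_0^\infty\big(|g'|^2+\omega^2r^2|g|^2\big)r^{2\nu-1}dr-\frac{2\nu\omega}{\lambda}|g(0)|^2
\quad\text{in}\quad L^2\big(r^{2\nu-1}dr+\lambda^{-1}\delta_0\big).
\]
The radial problem thus has an exact partner with $\nu\to1-\nu$, in which the coupling $\lambda$ becomes the weight $1/\lambda$ of an extra state living on the boundary. This is an instance of the known Darboux correspondence with energy-dependent boundary conditions \cite{Gul}. I include it to show that the restriction to \eqref{bc} in Theorem~\ref{thm:dual} is necessary.

\section{Outlook}

Among anyons and Calogero particles with the boundary conditions of Ref.~\cite{AC}, dualities in the senses of Theorem~\ref{thm:dual} are confined to scale-invariant systems. The theorem says nothing against the open-string T-duality reviewed in that paper. The last example suggests that a point-particle analog should involve dynamical boundary states, and it would be interesting to know whether its dimer extends to an exact dual for $N\ge3$.

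Several cases remain outside the present analysis. I have not treated the logarithmic case $\nu=0$, or additional boundary interactions at triple collisions \cite{Nis,Li}. I have not classified which critical Calogero models with $\lambda=0$ are isospectral up to a shift. Finally, one may ask for a stronger form of Theorem~\ref{thm:dual}(c), in which the sequence of all $Z_N$, at a single temperature and in a single trap, determines the couplings. That would require estimates uniform in $N$, which Theorem~\ref{thm:exp} does not provide.

\end{document}
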